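\documentclass[12pt,leqno]{article}

\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\corps}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\operatorname{SS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bra}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the weak involutivity\\ of truncated microsupports}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kashiwara, Monteiro Fernandes and Schapira showed that the Poisson
bracket of two $C^1$-functions vanishing on the truncated microsupport
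$\Ss_k(F)$ of a sheaf $F$ vanishes there too. They deduced this from a
theorem of Bony. We obtain it directly, by minimizing an explicit
function on the product of a compact set and a circle.
\end{abstract}

\section{Introduction}

The microsupport of a sheaf $F$ is an involutive subset of the cotangent
bundle (\cite[Theorem 6.5.4]{KS}; see \cite{GV} for another proof).
The truncated microsupport $\Ss_k(F)$ of \cite{KMS1}, which records only
the obstructions to propagation in degrees at most $k$, need not be
involutive in the same sense. Nevertheless, Kashiwara, Monteiro Fernandes
and Schapira proved in \cite[Theorem 4.1]{KMS2} that $\{f,g\}$ vanishes on
$\Ss_k(F)$ whenever the $C^1$-functions $f$ and $g$ do.

Their proof has three parts. They pass from $F$ to the support $S$ of a
section, they compare several descriptions of the conormal cone of $S$,
and they quote Bony's theorem that this cone has the required property
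(see \cite{B1,B2}). The symplectic content lies in the last part.
The account of Bony's theorem in \cite[\S 8.5]{H} concerns smooth
functions: it solves a Hamilton--Jacobi equation to obtain the invariance
of the cone under Hamiltonian flows, a result due to Sj\"ostrand.

We keep the first part and replace the other two by the page of calculus
in Section~\ref{S:normal}. We add to a test function an affine function
depending on an angle $\theta$, and minimize with respect to both $x\in S$
and $\theta$. Each variable yields one equation, and the difference of the
two equations is the Poisson bracket. The argument applies to
$C^1$-functions as they are, and needs no flow, no existence theorem for
differential equations and no regularization. Apart from elementary sheaf
theory, the only result we quote is the equivalence of the two usual
definitions of $\Ss_k(F)$, which is also used in \cite{KMS2}.

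The reduction in Section~\ref{S:inv} is that of \cite{KMS2}.
Lemma~\ref{lem:dense} is the standard approximation of normals by proximal
normals (see \cite[Chapter 6]{RW}). The idea of adjoining a circle comes
from the displacement of non-Lagrangian submanifolds in symplectic topology
\cite{LS,P}. Our contribution is the proof of
Proposition~\ref{pro:bracket}. We have not met it elsewhere, but we have
not been able to compare it with Bony's original texts.

\section{Notations and review}

Let $X$ be a real analytic manifold and $\corps$ a field. We write
$D^b(\corps_X)$ for the bounded derived category of sheaves of
$\corps$-vector spaces on $X$, and $D^{\ge j}(\corps_X)$ for the
subcategory of objects with no cohomology in degrees less than $j$.

Functions are real valued; the complex case of the theorem follows by
taking real and imaginary parts. In a chart we identify $\R^n$ with its
dual by the Euclidean product, and write $(x;\xi)$ for a point of $T^*X$.
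The Poisson bracket is
\[
\{f,g\}=\bra{\partial_\xi f,\partial_x g}-\bra{\partial_x f,\partial_\xi g}.
\]

\begin{definition}
Let $F\in D^b(\corps_X)$ and $k\in\Z$. The set $\Ss_k(F)$ is the closure
in $T^*X$ of the set of points $(x;d\phi(x))$, where $\phi$ is a
$C^1$-function near $x$ such that
\[
H^j_{\{\phi\ge\phi(x)\}}(F)_x\neq0\quad\mbox{for some $j\le k$.}
\]
Allowing all $j\in\Z$ gives the microsupport $\Ss(F)$.
\end{definition}

For a closed subset $Z$, the functor $\Gamma_Z$ is left exact. Hence any
$G\in D^{\ge j}(\corps_X)$ satisfies
\begin{equation}\label{eq:lowest}
H^i_Z(G)=0\quad\mbox{for $i<j$,}\qquad H^j_Z(G)\simeq\Gamma_Z(H^j(G)).
\end{equation}
In particular the sets $\Ss_j(F)$, which increase with $j$, are empty for
$j\ll0$.

The second definition of the truncated microsupport is the following.

\begin{proposition}[{\cite[Proposition 3.2]{KMS1}}]\label{pro:def}
Let $F\in D^b(\corps_X)$, $p\in T^*X$ and $j\in\Z$. Then
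$p\notin\Ss_{j-1}(F)$ if and only if there is a distinguished triangle
$G\to F\to C\xrightarrow{+1}$ in $D^b(\corps_X)$ with
$G\in D^{\ge j}(\corps_X)$ and $p\notin\Ss(C)$.
\end{proposition}

For such a triangle, the long exact sequence of local cohomology shows that
$\Ss_j(G)$ and $\Ss_j(F)$ coincide on $T^*X\setminus\Ss(C)$, which is an
open neighborhood of $p$.

\section{Conormal vectors}\label{S:normal}

In this section $S$ is a locally closed subset of $X$.

\begin{definition}
For $\alpha=1,2$, let $N^\alpha(S)$ be the set of points $(x;d\phi(x))$,
where $x\in S$ and $\phi$ is a $C^\alpha$-function near $x$ such that
$\phi|_S$ has a local minimum at $x$.
\end{definition}

Given such a point $p$ and such a function $\phi$, we may choose a chart
centered at $x$, add a constant to $\phi$, and take a small closed ball $B$
centered at $0$, so that
\begin{equation}\label{eq:setup}
p=(0;d\phi(0)),\quad\mbox{$K:=S\cap B$ is compact,}\quad
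\mbox{$\phi\ge\phi(0)=0$ on $K$.}
\end{equation}

\begin{lemma}\label{lem:dense}
The set $N^2(S)$ is dense in $N^1(S)$.
\end{lemma}

\begin{proof}
Let $p=(0;\xi)\in N^1(S)$, with $\phi$ and $K$ as in \eqref{eq:setup}.
For $t>0$, let $x_t$ minimize $\bra{\xi,x}+t|x|^2$ on $K$. Comparison with
$x=0$ gives
\[
t|x_t|^2\le-\bra{\xi,x_t}\le\phi(x_t)-\bra{\xi,x_t}.
\]
By the first inequality, $x_t\to0$ as $t\to\infty$. The last term is
therefore $o(|x_t|)$, whence $tx_t\to0$. For large $t$ the point $x_t$ is
interior to $B$, so that $(x_t;\xi+2tx_t)\in N^2(S)$. These points tend
to $p$.
\end{proof}

\begin{proposition}\label{pro:bracket}
Let $p\in N^2(S)$. Let $f$ and $g$ be functions on a neighborhood $W$ of
$p$, differentiable at $p$ and vanishing on $N^2(S)\cap W$.
Then $\{f,g\}(p)=0$.
\end{proposition}

\begin{proof}
Take $\phi$ of class $C^2$ and $K$ as in \eqref{eq:setup}. After adding
$|x|^2$ to $\phi$, we have $\phi(x)\ge|x|^2$ on $K$.
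For $\theta\in\R/2\pi\Z$, set $h_\theta=f\cos\theta+g\sin\theta$ and
\[
b(\theta)=\partial_\xi h_\theta(p),\qquad
a(\theta)=\partial_x h_\theta(p)+Q\,b(\theta),
\]
where $Q$ is the Hessian matrix of $\phi$ at $0$. Since $f(p)=g(p)=0$, the
chain rule gives, uniformly in $\theta$,
\begin{equation}\label{eq:taylor}
h_\theta(x;d\phi(x)+\eta)
=\bra{a(\theta),x}+\bra{b(\theta),\eta}+o(|x|+|\eta|).
\end{equation}
The derivatives of $a$ and $b$ are $a'(\theta)=a(\theta+\pi/2)$ and
$b'(\theta)=b(\theta+\pi/2)$. As $Q$ is symmetric, we have for every
$\theta$
\begin{equation}\label{eq:bracket}
\bra{a',b}-\bra{a,b'}=\{h_\theta,h_{\theta+\pi/2}\}(p)=\{f,g\}(p).
\end{equation}

For $\eps>0$, let $(x_\eps,\theta_\eps)$ minimize the function
\[
\Phi_\eps(x,\theta)=\phi(x)+\eps\bra{a(\theta),x}
+\frac{\eps^2}{2}\bra{a(\theta),b(\theta)}
\]
on the compact set $K\times\R/2\pi\Z$. From now on $a,b,a',b'$ are
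evaluated at $\theta_\eps$; they are bounded independently of $\eps$.
The inequality
$\Phi_\eps(x_\eps,\theta_\eps)\le\Phi_\eps(0,\theta_\eps)$ gives
\[
|x_\eps|^2\le\phi(x_\eps)\le-\eps\bra{a,x_\eps},
\qquad\mbox{hence}\quad|x_\eps|\le\eps|a|.
\]

Thus $x_\eps$ is interior to $B$ for small $\eps$, and minimality in $x$
shows that $(x_\eps;d\phi(x_\eps)+\eps a)$ belongs to $N^2(S)$. This point
tends to $p$ as $\eps\to0$, so $h_{\theta_\eps+\pi/2}$ vanishes at it for
small $\eps$. By \eqref{eq:taylor},
\begin{equation}\label{eq:x}
\bra{a',x_\eps}+\eps\bra{a,b'}=o(\eps).
\end{equation}
Minimality in $\theta$ gives
$\partial_\theta\Phi_\eps(x_\eps,\theta_\eps)=0$, that is,
\begin{equation}\label{eq:theta}
\bra{a',x_\eps}+\frac{\eps}{2}\bigl(\bra{a',b}+\bra{a,b'}\bigr)=0.
\end{equation}
Subtracting \eqref{eq:x} from \eqref{eq:theta} and using
\eqref{eq:bracket}, we find $\frac{\eps}{2}\{f,g\}(p)=o(\eps)$.
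Hence $\{f,g\}(p)=0$.
\end{proof}

\begin{remark}
(i) The function $\Phi_\eps$ is the explicit solution of the
Hamilton--Jacobi equation $\partial_\eps\Phi=h_\theta(x;d_x\Phi)$,
$\Phi_0=\phi$, when $h_\theta$ is replaced by its linear part in
\eqref{eq:taylor}. This explains the formula, and relates the proof to the
method of \cite[\S 8.5]{H}.

(ii) For $S$ closed, the closure of $N^1(S)$ is the cone $N^*_0(S)$ of
\cite{KMS2}. Bony's theorem, as stated there, follows from
Lemma~\ref{lem:dense} and Proposition~\ref{pro:bracket} by continuity of
the bracket.
\end{remark}

\section{Weak involutivity of truncated microsupports}\label{S:inv}

\begin{theorem}[{\cite[Theorem 4.1]{KMS2}}]
Let $F\in D^b(\corps_X)$ and $k\in\Z$. If $f$ and $g$ are $C^1$-functions
on $T^*X$ which vanish on $\Ss_k(F)$, then $\{f,g\}$ vanishes on
$\Ss_k(F)$.
\end{theorem}

\begin{proof}
Since $\{f,g\}$ is continuous, it suffices to show that it has a zero in
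every open set $W\subset T^*X$ which meets $\Ss_k(F)$.

Let $j\le k$ be the least integer such that $W$ meets $\Ss_j(F)$, and
choose $p\in W\cap\Ss_j(F)$. Then $p\notin\Ss_{j-1}(F)$. By
Proposition~\ref{pro:def}, after shrinking $W$ around $p$, there is
$G\in D^{\ge j}(\corps_X)$ such that
\[
W\cap\Ss_j(G)=W\cap\Ss_j(F)\neq\emptyset.
\]
By the definition of $\Ss_j(G)$ and \eqref{eq:lowest}, there are a point
$x_0$, a $C^1$-function $\phi$ near $x_0$ with $(x_0;d\phi(x_0))\in W$,
and a section $s$ of $H^j(G)$ on an open neighborhood of $x_0$, such that
\[
x_0\in S:=\supp(s)\subset\{\phi\ge\phi(x_0)\}.
\]
The set $S$ is locally closed and $W$ meets $N^1(S)$. By
Lemma~\ref{lem:dense}, there is a point $q\in W\cap N^2(S)$.

Now let $\psi$ be any $C^2$-function such that $\psi|_S$ has a local
minimum at a point $x\in S$. The germ $s_x$ is then a nonzero element of
\[
\Gamma_{\{\psi\ge\psi(x)\}}(H^j(G))_x\simeq H^j_{\{\psi\ge\psi(x)\}}(G)_x.
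\]
Therefore $N^2(S)\subset\Ss_j(G)$, and
$W\cap N^2(S)\subset\Ss_j(F)\subset\Ss_k(F)$. So $f$ and $g$ vanish on
$W\cap N^2(S)$, and Proposition~\ref{pro:bracket} gives $\{f,g\}(q)=0$.
\end{proof}

\begin{remark}
The point $q$ lies in $\Ss_k(F)$ and does not depend on $f$ and $g$. The
proof thus gives a little more than the theorem: at each point $q$ of a
dense subset of $\Ss_k(F)$, one has $\{f,g\}(q)=0$ for all functions $f$,
$g$ which vanish on $\Ss_k(F)$ near $q$ and are merely differentiable
at $q$.
\end{remark}

\end{document}
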